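\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmint}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\cps}{\mathbb{C}P}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar{\partial}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\contr}{\,\lrcorner\,}

\title[Sasaki-Einstein 5-manifolds in toric 3-Sasaki manifolds]
{A short construction of the Sasaki-Einstein 5-manifolds in toric 3-Sasaki manifolds}
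\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of C.~van Coevering that a simply connected toric 3-Sasaki
7-manifold $\cS$ contains a pencil of copies of a toric 5-manifold $M$ which admits a
Sasaki-Einstein metric, determines $\cS$, and is diffeomorphic to $\#k(S^2\times S^3)$ with
$k=2b_2(\cS)+1$. In the coordinates of 3-Sasaki reduction $M$ is given by the equations
$z_iw_i=c_is$. These are unchanged when $z$ and $w$ are exchanged, and the estimate needed for the
Einstein metric comes down to the fact that an even convex function is smallest at the origin.
A volume computation then gives infinitely many toric Sasaki-Einstein structures for each odd $k\geq3$.
\end{abstract}

\maketitle

\section*{Introduction}

A compact 3-Sasaki 7-manifold $\cS$ fibers over its twistor space $\cZ$, which in turn fibers over
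an anti-self-dual Einstein orbifold $\cM$. It is \emph{toric} if $T^2$ acts effectively on it by
3-Sasaki automorphisms. C.~van Coevering~\cite{vC06} discovered that in the toric case these
fibrations extend to a diagram
\begin{equation}\label{diag}
\begin{array}{ccc}
M & \hookrightarrow & \cS\\
\downarrow && \downarrow\\
X & \hookrightarrow & \cZ\\
&& \downarrow\\
&& \cM
\end{array}
\end{equation}
in which $M$ is a 5-manifold admitting a Sasaki-Einstein metric. The toric orbifold surface $X$ is
\emph{special symmetric}, meaning that inversion of its torus extends to an automorphism.
The purpose of this article is to give a short proof of his two main results.

Write $\zeta:C(\cS)\rightarrow\C^2$ for the complex moment map of $T^2$ on the hyper-K\"ahler cone.
For $[t]\in\cps^1$ let $M_t=\{\zeta\in\C t\}\subset\cS$, and let $X_t$ be its image in $\cZ$.

\begin{thmint}\label{thm:main}
Let $\cS$ be a compact simply connected toric 3-Sasaki 7-manifold. The following hold for all but
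$b_2(\cS)+2$ points $[t]\in\cps^1$.
\begin{enumerate}
\item $M=M_t$ is a smooth toric Sasaki submanifold of $\cS$, and $X=X_t$ is a complex suborbifold of
$\cZ$. Up to equivariant biholomorphism, $C(M)$ and $X$ do not depend on $t$.
\item $X$ is a special symmetric toric Fano surface and admits a K\"ahler-Einstein metric.
The manifold $M$ admits a toric Sasaki-Einstein structure with leaf space $X$.
\item $\pi_1(M)$ and $\pi_1^{orb}(X)$ are trivial, and $M$ is diffeomorphic to $\#k(S^2\times S^3)$
with $k=2b_2(\cS)+1$.
\item The 3-Sasaki manifold $\cS$ is determined by $X$ with its torus action, and hence also by the
toric Sasaki-Einstein manifold $M$.
\end{enumerate}
\end{thmint}

\begin{thmint}\label{thm:infinite}
If $k\geq3$ is odd, then $\#k(S^2\times S^3)$ carries an infinite sequence of pairwise non-homothetic
quasi-regular toric Sasaki-Einstein metrics. When they are scaled to unit volume, their Einstein
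constants tend to zero.
\end{thmint}

In~\cite{vC06}, and in the account~\cite{vC07}, the surface $X$ is found inside the twistor space.
The argument of~\cite{vC06} analyzes the orbits of $(\C^*)^2$ in $\cZ$ near each invariant curve and
then assembles their closures. We work instead in the flat space $\Ha^n=\C^n\times\C^n$ of which
$C(\cS)$ is a quotient. The quotient is specified by vectors $u_1,\ldots,u_n\in\Z^2$, and the cone
over $M_t$ is cut out by
\[ z_iw_i=\langle u_i,t\rangle s,\qquad i=1,\ldots,n,\quad s\in\C. \]
Smoothness, the torus orbits, the symmetry and the growth of the K\"ahler potential can all be read
off from these equations.

Section~\ref{sec:Sasaki} recalls the quotient construction of C.~P.~Boyer, K.~Galicki, B.~Mann and
E.~Rees~\cite{BGMR98}, in the coordinates of R.~Bielawski and A.~Dancer~\cite{BD00}. Apart from
standard facts on Sasaki structures and K\"ahler quotients, the proof quotes three things: the
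classification of toric 3-Sasaki manifolds with their Betti numbers, G.~Tian's criterion for
K\"ahler-Einstein metrics, and S.~Smale's classification of 5-manifolds. The proof in~\cite{vC06}
rests on these as well.

Section~\ref{sec:KE} contains the analytic estimate. The idea of combining convexity with symmetry
is due to V.~Batyrev and E.~Selivanova~\cite{BS99}. It was carried over to orbifolds in~\cite{vC06},
and S.~Donaldson uses it in a similar way in~\cite[\S5.4]{Don08}. Here it takes a few lines, and
the explicit potential~\eqref{eq:potential} replaces the face by face estimate of Guillemin's
potential in~\cite{vC06}. Much more general existence theorems were proved by X.~Wang and
X.~Zhu~\cite{WZ04} and by A.~Futaki, H.~Ono and G.~Wang~\cite{FOW09}. From the latter, K.~Cho, Futaki
and Ono~\cite{CFO08} obtained infinite toric families on $\#k(S^2\times S^3)$ for every $k\geq1$.
Those existence theorems need considerably harder estimates and do not give the embeddings
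in~\eqref{diag}. We do not use them.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:embed}. The pencil, and its description by the
moment map, are taken from~\cite{vC06}. Equations of the above shape are familiar from K.~Altmann's
work on Minkowski sums~\cite{Alt95}. The topological computation is a special case of results of
H.~Oh~\cite{Oh83} and E.~Lerman~\cite{Ler04}, but we do it directly.

In Section~\ref{sec:conseq} we deduce Theorem~\ref{thm:infinite} by computing volumes from the moment
map, as in~\cite{MSY06,vC06}. No information on the homotopy type of $\cS$ is needed for this.
Section~\ref{sec:examples} gives examples.

\section{Sasaki and 3-Sasaki manifolds}\label{sec:Sasaki}

The material of this section is standard, and~\cite{BG08} is a general reference. On an orbifold,
smoothness of functions and forms always refers to the uniformizing charts.

\subsection{Sasaki structures}\label{subsec:Sasaki}

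A Riemannian manifold $(M,g)$ is \emph{Sasaki} if the cone $C(M)=\R_{>0}\times M$ with metric
$dr^2+r^2g$ is K\"ahler. If $I$ is the complex structure and $d^c=\sqrt{-1}(\bar\partial-\partial)$,
then the Reeb field, contact form and transverse K\"ahler form are
\[ \xi=Ir\partial_r,\qquad \eta=d^c\log r,\qquad \omega^T=\tfrac12d\eta=\ddb\log r. \]
A complex submanifold of $C(M)$ which is invariant under dilations is the cone over a Sasaki
submanifold of $M$. All our structures are \emph{quasi-regular}: $r\partial_r$ and $\xi$ generate an
action of $\C^*$, and $\omega^T$ is a K\"ahler form on the orbifold $X=C(M)/\C^*$. A Sasaki
5-manifold is \emph{toric} if $T^3$ acts effectively by automorphisms and $\xi$ lies in its Lie algebra.

Suppose that $M$ is compact of dimension 5 and that $\omega^T+\ddb\phi$, with $\phi\in C^\infty(X)$,
is K\"ahler-Einstein with Einstein constant $\kappa>0$. Replacing $r$ by $(re^\phi)^{\kappa/6}$ gives
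a Sasaki metric $g_E$ on $M$ with the same complex cone and the same leaf space. Its transverse
Einstein constant is $6$, which is equivalent to $\Ric_{g_E}=4g_E$. Its contact form is
$\frac{\kappa}{6}(\eta+d^c\phi)$, so by Stokes' theorem
\begin{equation}\label{eq:vol-scale}
\Vol(M,g_E)=(\kappa/6)^3\Vol(M,g).
\end{equation}

\subsection{Toric 3-Sasaki quotients}\label{subsec:quot}

A manifold $\cS$ is \emph{3-Sasaki} if $C(\cS)$ is hyper-K\"ahler. We fix one of the complex
structures and write $\omega_\C$ for its holomorphic symplectic form. Then $\cZ=C(\cS)/\C^*$ and
$\cM=\cS/\Sp(1)$.

Let $u_1,\ldots,u_n$ be pairwise linearly independent vectors which generate $\Z^2$. They define a
surjective homomorphism
\[ \beta:(\C^*)^n\rightarrow(\C^*)^2,\qquad \beta(\tau)=\prod_i\tau_i^{u_i}. \]
Its kernel is the complexification $K_\C$ of the torus $K\subset T^n$ with Lie algebra
$\mathfrak{k}=\{a\in\R^n:\sum a_iu_i=0\}$. Let $(\C^*)^n$ act on $\Ha^n=\C^n\times\C^n$ by
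$(z_i,w_i)\mapsto(\tau_iz_i,\tau_i^{-1}w_i)$, and put $r^2=|z|^2+|w|^2$. The hyper-K\"ahler moment
map of $K$ vanishes exactly when there are $y\in\R^2$ and $\zeta\in\C^2$ with
\begin{equation}\label{eq:moment}
|z_i|^2-|w_i|^2=\langle u_i,y\rangle,\qquad z_iw_i=\langle u_i,\zeta\rangle,\qquad i=1,\ldots,n.
\end{equation}
Let $N$ be the set of nonzero solutions $(z,w)$. Each $(y,\zeta)\neq0$ comes from exactly one
$T^n$-orbit in $N$. If two of the pairs $(z_i,w_i)$ vanish, then $y=\zeta=0$ and so $z=w=0$. Thus
\begin{equation}\label{eq:one-pair}
\text{at each point of $N$, at most one pair $(z_i,w_i)$ vanishes.}
\end{equation}
The stabilizer in $K$ is trivial where no pair vanishes. Where $(z_i,w_i)=0$ it is cyclic, of order
the greatest common divisor of the entries of $u_i$. So $N/K$ is the cone over a 3-Sasaki 7-orbifold
$\cS_u$, which is smooth exactly when all the $u_i$ are primitive. The form $\omega_\C$ is induced by
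$\sum dz_i\wedge dw_i$, the group $\C^*$ acts by scalar multiplication, and $T^2=T^n/K$ acts with
moment map $(y,\zeta)$, up to constant factors.

The space $\cS_u$ depends only on $\mathfrak{k}$. It is also unchanged by permuting the $u_i$ or
changing their signs, because permutations and the maps $(z_i,w_i)\mapsto(w_i,-z_i)$ belong to $\Sp(n)$.

\begin{thm}[{\cite{BGMR98}, \cite[Theorem 6]{Bie99}; see also \cite{BD00,CS06}}]\label{thm:class}
If the $u_i$ are primitive, then $\cS_u$ is simply connected and $b_2(\cS_u)=n-2$. Every compact
simply connected toric 3-Sasaki 7-manifold is equivariantly isomorphic to such an $\cS_u$.
\end{thm}

We also use the holomorphic description of a K\"ahler quotient~\cite{KN79,HKLR87}. A $K_\C$-orbit in
$\C^{2n}$ is closed if and only if it contains a solution of the real equations
in~\eqref{eq:moment}. These solutions then form one $K$-orbit, and they are the points of the
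$K_\C$-orbit where $r$ is least. As a complex orbifold $C(\cS_u)=W/K_\C$, where $W=K_\C N$ is the set
of nonzero solutions of the complex equations in~\eqref{eq:moment} which have closed orbit.

\section{K\"ahler-Einstein metrics from even potentials}\label{sec:KE}

The Ricci form of a volume form with density $e^{-F}$ in holomorphic coordinates is $\ddb F$.
The following criterion is due to Tian~\cite{Ti87}. For orbifolds see~\cite[\S6]{DK01}, and
see~\cite[\S4]{BGK05} for isotropy in codimension one.

\begin{thm}\label{thm:Tian}
Let $X$ be a compact complex orbifold of dimension $m$, and let $d\mu$ be a smooth positive volume
form with positive Ricci form $\omega$. Let $G$ be a compact group of automorphisms preserving $d\mu$.
Suppose that for some $\alpha>m/(m+1)$ the integrals $\int_Xe^{-\alpha\phi}d\mu$ are bounded as $\phi$
ranges over the $G$-invariant $\omega$-plurisubharmonic functions with $\sup\phi=0$. Then there is a
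$G$-invariant $\phi\in C^\infty(X)$ such that $\omega+\ddb\phi$ is K\"ahler-Einstein with Einstein
constant $1$.
\end{thm}

Write points of $(\C^*)^m$ as $e^{x+\sqrt{-1}\theta}$ with $x\in\R^m$.

\begin{prop}\label{prop:KE}
Let $X$, $d\mu$, $\omega$ and $G$ be as in the first two sentences of Theorem~\ref{thm:Tian}. Let
$\varpi:(\C^*)^m\rightarrow X^\circ$ be a finite holomorphic covering of the complement of a nowhere
dense analytic subset of $X$. Suppose that
\begin{enumerate}
\item the rotations and the inversion of $(\C^*)^m$ cover elements of $G$;
\item $\varpi^*d\mu=e^{-F(x)}dx\,d\theta$, where $\bigl|F(x)-\|x\|\bigr|\leq A$ for some norm
$\|\cdot\|$ on $\R^m$ and some constant $A$.
\end{enumerate}
Then the integral bound of Theorem~\ref{thm:Tian} holds for every $0<\alpha<1$. In particular, $X$ has
a $G$-invariant K\"ahler-Einstein metric.
\end{prop}

\begin{proof}
Let $\phi$ be $G$-invariant and $\omega$-plurisubharmonic with $\sup\phi=0$, and pull it back by
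$\varpi$. The function $\psi=F+\phi$ is plurisubharmonic and independent of $\theta$, so it is a
finite convex function of $x$. It is also even, and therefore $\psi\geq\psi(0)$.

Convexity and $\phi\leq0$ give $2\psi(x)\leq\psi(0)+\psi(2x)\leq\psi(0)+F(2x)$. Hence
\[ 2\phi(x)\leq\psi(0)+F(2x)-2F(x)\leq\psi(0)+3A. \]
The supremum of $\phi$ over $X^\circ$ is $0$, so $\psi\geq\psi(0)\geq-3A$. Consequently
\[ \int_Xe^{-\alpha\phi}d\mu\leq(2\pi)^m\int_{\R^m}e^{-\alpha\psi-(1-\alpha)F}dx
   \leq(2\pi)^me^{3A}\int_{\R^m}e^{-(1-\alpha)\|x\|}dx, \]
which is finite and independent of $\phi$.
\end{proof}

\section{The pencil of Sasaki submanifolds}\label{sec:embed}

Let $\cS=\cS_u$ be as in Section~\ref{subsec:quot}. The $u_i$ need not be primitive unless we say so.

\subsection{Equations of the pencil}

Fix $t\in\C^2$ such that all the numbers $c_i=\langle u_i,t\rangle$ are nonzero. This excludes exactly
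$n$ points of $\cps^1$. Put $M=M_t$ and $X=X_t$, and let $Y=C(M)$. Thus $Y$ is the zero set in $C(\cS)$
of $f=\det(t,\zeta)$, and $X=Y/\C^*$. On $Y$ we have $\zeta=st$ for a holomorphic function $s$, and the
complex equations in~\eqref{eq:moment} become
\begin{equation}\label{eq:pencil}
z_iw_i=c_is,\qquad i=1,\ldots,n.
\end{equation}

Besides $T^2$, these equations have the symmetries
\[ (z,w)\mapsto(z,\lambda w)\quad(\lambda\in S^1),\qquad\text{and}\qquad\sigma(z,w)=(w,z). \]
They preserve $N$ and normalize $K$, so they induce holomorphic isometries of $Y$ commuting with
$\C^*$. We obtain an action of $T^3=T^2\times S^1$, under which $s$ has weight $(0,0,1)$. Scalar
multiplication by $e^{\sqrt{-1}\vartheta}$ is given by $\tau_i=e^{\sqrt{-1}\vartheta}$ and
$\lambda=e^{2\sqrt{-1}\vartheta}$. So the Reeb field is
\begin{equation}\label{eq:Reeb}
\xi=(u_1+\cdots+u_n,\,2)\in\Z^3.
\end{equation}

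\begin{lem}\label{lem:smooth}
$Y$ is a complex suborbifold of $C(\cS)$ of dimension $3$. It has a nowhere vanishing holomorphic
3-form $\Omega$ with the same $T^3$-weight as $s$. Up to equivariant biholomorphism $Y$ does not
depend on $t$.
\end{lem}

\begin{proof}
Eliminating $s$ from~\eqref{eq:pencil} gives the equations $\sum b_iz_iw_i=0$, where $b$ ranges over
the hyperplane $\sum b_ic_i=0$. Suppose that the differential $\sum b_i(w_idz_i+z_idw_i)$ vanishes at
a point of $W$. By~\eqref{eq:one-pair} at most one $b_i$ is nonzero, and then $\sum b_ic_i=0$ forces
$b=0$. So we have $n-1$ equations with independent differentials. The $n-2$ equations with
$b\in\mathfrak{k}\otimes\C$ define $W$, and on $W$ the remaining one is $f=0$. Hence $df\neq0$ along $Y$.

Define $\Omega$ on $Y$ by $df\wedge\Omega=\omega_\C^2$. Both $f$ and $\omega_\C$ have weight $(0,0,1)$,
and therefore so does $\Omega$.

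If $t'$ is another parameter, then the linear map $(z_i,w_i)\mapsto(z_i,c_i'w_i/c_i)$ takes the
solutions of~\eqref{eq:pencil} for $t$ to those for $t'$. It commutes with the complexified torus
actions. In particular it preserves closed $K_\C$-orbits, and it induces the required biholomorphism.
\end{proof}

\subsection{Torus orbits}

Define
\[ h(y)=\sum_i|\langle u_i,y\rangle|,\qquad Q=\{y\in\R^2:h(y)\leq1\}. \]
Then $Q$ is a centrally symmetric polygon with $2n$ vertices, two on each line $u_i^\perp$. On an open
edge $\ell$ each $\langle u_i,y\rangle$ has a fixed sign, and we set
\[ J_\ell=\{i:\langle u_i,y\rangle<0\text{ on }\ell\},\qquad
   \nu_\ell=\Bigl(\sum_{i\in J_\ell}u_i,\,1\Bigr)\in\Z^3. \]
If two edges meet on $u_j^\perp$, their vectors differ by $\pm(u_j,0)$. Since the $u_j$ generate
$\Z^2$, \emph{the $\nu_\ell$ generate $\Z^3$}.

\begin{lem}\label{lem:orbits}
Let $Y^\circ=\{s\neq0\}\subset Y$ and $D=\{s=0\}\subset M$.
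\begin{enumerate}
\item The map $(\beta(z),s):Y^\circ\rightarrow(\C^*)^3$ is a $T^3$-equivariant biholomorphism.
\item The map $y$ takes $M$ onto $Q$, and $D$ is the preimage of $\partial Q$. The preimage of a vertex
is a circle. The preimage of an open edge $\ell$ is $\ell\times T^2$. It consists of smooth points
whose stabilizer is the circle generated by $\nu_\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The solutions of~\eqref{eq:pencil} with $s\neq0$ are parametrized by $(z,s)\in(\C^*)^{n+1}$. Their
$K_\C$-orbits are the fibers of $(\beta(z),s)$. Each fiber is closed in the set of solutions with the
given $s$, and hence is closed in $\C^{2n}$.

(ii) By~\eqref{eq:moment},
\begin{equation}\label{eq:radius}
r^2=\sum_i\bigl(\langle u_i,y\rangle^2+4|c_is|^2\bigr)^{1/2}.
\end{equation}
So $r=1$ can be solved for $|s|$ exactly when $y\in Q$, and $s=0$ exactly when $y\in\partial Q$. In
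particular there is a single orbit over each point of $\partial Q$.

Over $\ell$ exactly one member of each pair $(z_i,w_i)$ is nonzero, namely $w_i$ for $i\in J_\ell$ and
$z_i$ otherwise. So $K$ acts freely there. The stabilizer in $T^n\times S^1$ is given by
$\tau_i=\lambda$ for $i\in J_\ell$ and $\tau_i=1$ otherwise, and its image in $T^3$ is the circle
generated by $\nu_\ell$. Over a vertex on $u_j^\perp$ we have $(z_j,w_j)=0$, so $\tau_j$ is
unconstrained. The stabilizer in $T^3$ is then a 2-torus, and the orbit is a circle.
\end{proof}

Thus $D$ has codimension two, $Y^\circ$ is dense, and $M$ is connected and toric. Likewise $X$ is a
toric surface with open orbit $X^\circ=Y^\circ/\C^*$. Over the vertices of $Q$ there are points with
$(z_j,w_j)=0$ for every $j$. So $M$ is smooth if and only if $\cS$ is.

\subsection{The Einstein metric}

\begin{prop}\label{prop:Einstein}
$X$ is a special symmetric toric Fano surface with $2\pi c_1^{orb}(X)=[4\omega^T]$. It has a
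$T^2$-invariant K\"ahler-Einstein metric in the class $[\omega^T]$, with Einstein constant $4$.
\end{prop}

\begin{proof}
Let $E$ be the holomorphic vector field generating the $\C^*$-action, and let $\Theta=E\contr\Omega$.
By~\eqref{eq:Reeb}, $s$ and $\Omega$ are homogeneous of degree $2$. So
\[ d\mu=r^{-4}\,\Theta\wedge\overline{\Theta} \]
descends to a smooth positive volume form on $X$. The pull-back of $\Theta$ by a local holomorphic
section of $Y\rightarrow X$ is a nowhere vanishing holomorphic 2-form. Hence the Ricci form of $d\mu$
is $\ddb\log r^4=4\omega^T>0$, and $X$ is Fano.

We check the hypotheses of Proposition~\ref{prop:KE} on the slice $\{s=1\}\subset Y$. Fix square roots
of the $c_i$ and write the solutions of~\eqref{eq:pencil} with $s=1$ as
\[ z_i=\sqrt{c_i}\,e^{a_i+\sqrt{-1}\theta_i},\qquad w_i=\sqrt{c_i}\,e^{-a_i-\sqrt{-1}\theta_i}. \]
By Lemma~\ref{lem:orbits}(i), $x=\sum a_iu_i$ and $\theta=\sum\theta_iu_i$ identify the slice with
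$(\C^*)^2$. Its projection $\varpi$ to $X^\circ$ is the quotient by $\pm1\in\C^*$, which is a covering
of degree one or two. The torus $T^2$ acts on the slice by rotations, and $\sigma$ acts by
$(x,\theta)\mapsto(-x,-\theta)$. So $X$ is special symmetric. Let $G$ be the compact group generated by
$T^2$ and $\sigma$.

The holomorphic form $\Omega/s$ on $Y^\circ=(\C^*)^3$ is $T^3$-invariant. Therefore $\Omega$ is a
constant multiple of $ds\wedge d\log\beta_1\wedge d\log\beta_2$, where $\beta(z)=(\beta_1,\beta_2)$.
On the slice, $\Theta$ is then a constant multiple of $d\log\beta_1\wedge d\log\beta_2$. After scaling
$\Omega$ we have
\[ \varpi^*d\mu=e^{-F}dx\,d\theta,\qquad F=\log r^4. \]
In particular $G$ preserves $d\mu$. The radius of a point of $Y$ is the least value of $r$ on the
corresponding $K_\C$-orbit, so
\begin{equation}\label{eq:potential}
F(x)=2\log\,\min\Bigl\{\sum_i2|c_i|\cosh(2a_i)\ :\ \sum_ia_iu_i=x\Bigr\}.
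\end{equation}
The sum being minimized lies between two positive constant multiples of $\exp(2\max_i|a_i|)$. So $F$
differs by a bounded function from the norm
\[ \|x\|=4\min\Bigl\{\max_i|a_i|\ :\ \sum_ia_iu_i=x\Bigr\}. \]
Proposition~\ref{prop:KE} now gives a $G$-invariant K\"ahler-Einstein metric $4\omega^T+\ddb\phi$ with
Einstein constant $1$, and we divide it by $4$.
\end{proof}

\subsection{Topology}

\begin{prop}\label{prop:top}
The groups $\pi_1^{orb}(M)$ and $\pi_1^{orb}(X)$ are trivial. If the $u_i$ are primitive, then $M$ is
diffeomorphic to $\#(2n-3)(S^2\times S^3)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:orbits}(i), $M^\circ=M\setminus D$ is homotopy equivalent to a free $T^3$-orbit.
Since $D$ has codimension two, $\pi_1(M^\circ)=\Z^3$ maps onto $\pi_1^{orb}(M)$. Moving the orbit to
one over the edge $\ell$ contracts the loop $\nu_\ell$. These loops generate $\Z^3$, so
$\pi_1^{orb}(M)$ is trivial, and so is its quotient $\pi_1^{orb}(X)$.

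Now let the $u_i$ be primitive, so that $M$ is smooth. By Poincar\'e duality, the integral cohomology
sequence of the pair $(M,D)$ reads
\[ H_2(M^\circ)\rightarrow H_2(M)\rightarrow H^3(D)\rightarrow H_1(M^\circ)\rightarrow H_1(M)=0. \]
The group $H_2(M^\circ)=\Lambda^2\Z^3$ is generated by the tori $\nu_\ell\wedge v$ with $v\in\Z^3$.
The motion just described collapses such a torus to a loop, so the first map is zero. By
Lemma~\ref{lem:orbits}(ii), removing $2n$ circles from $D$ leaves $2n$ copies of $\R\times T^2$, so
$H^3(D)=\Z^{2n}$. Thus $H_2(M)$ is the kernel of a surjection $\Z^{2n}\rightarrow\Z^3$, and it is free
of rank $2n-3$.

The form $\Omega$ trivializes the canonical bundle of $Y=\R_{>0}\times M$, so $M$ is spin. By Smale's
theorem~\cite{Sma62}, a closed simply connected spin 5-manifold with $H_2\cong\Z^k$ is diffeomorphic to
$\#k(S^2\times S^3)$.
\end{proof}

\subsection{The correspondence}

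\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:class}, $\cS=\cS_u$ with primitive $u_i$ and $n=b_2(\cS)+2$. Part (i) follows from
Lemmas~\ref{lem:smooth} and~\ref{lem:orbits}. Part (ii) follows from Proposition~\ref{prop:Einstein}
and Section~\ref{subsec:Sasaki} with $\kappa=4$. The Einstein structure is invariant under $T^2$ and
$\xi$, and hence under $T^3$. Part (iii) is Proposition~\ref{prop:top}, since $2n-3=2b_2(\cS)+1$.

For (iv), take any torus invariant K\"ahler form on $X$ in the class $2\pi c_1^{orb}(X)$. Up to
translation its moment polygon depends only on the class, so it can be computed from $4\omega^T$.
By~\eqref{eq:Reeb}, $T^2$ is a finite cover of the torus of $X$, and its moment map for $4\omega^T$ is
a constant multiple of $y/r^2$. By Lemma~\ref{lem:orbits}(ii), $X$ therefore determines $Q$ up to an
affine map, and up to a linear map once the center is placed at the origin.

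The polygon $Q$ is the unit ball of $h$, so it determines $h$. The gradient of $h$ jumps by $\pm2u_i$
across $u_i^\perp$ and is locally constant elsewhere. So we recover the $u_i$ up to order, signs and a
common element of $\GL(2,\R)$. The last of these does not change $\mathfrak{k}$, and the first two do
not change $\cS_u$.
\end{proof}

\begin{rmk}
The further descriptions of $X$ and $M$ in~\cite{vC06} can also be read off. The marked generators of
the fan of $X$ are the images of the $\nu_\ell$ in $\R^3/\R\xi\cong\R^2$. These are the vertices of the
Minkowski sum $\sum_i[-u_i/2,u_i/2]$. The form $\Theta$ defines a map $Y\rightarrow\mathbf{K}_X$ which
is homogeneous of degree $2$. So $M$ is the circle bundle of $\mathbf{K}_X$ if $-1\in\C^*$ acts
trivially, that is if $\sum u_i\in2\Z^2$, and of a square root of $\mathbf{K}_X$ otherwise. At each of
the $n$ excluded parameters one equation becomes $z_jw_j=0$, and $X_t$ splits into two divisors
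exchanged by $\sigma$.
\end{rmk}

\begin{rmk}
Primitivity of the $u_i$ was needed only for smoothness and the diffeomorphism type. So the
embeddings, the Einstein metrics and the recovery of $\cS_u$ are also established for the orbifolds
$\cS_u$. By D.~Calderbank and M.~Singer~\cite{CS06}, the quotients $\cS_u/\Sp(1)$ account, up to
orbifold coverings, for all compact toric anti-self-dual Einstein orbifolds of positive scalar curvature.
\end{rmk}

\section{Consequences}\label{sec:conseq}

\begin{prop}\label{prop:vol}
The Sasaki-Einstein metric $g_E$ on $M\subset\cS_u$ has volume
\[ \Vol(M,g_E)=\Bigl(\frac{2\pi}{3}\Bigr)^3\Area(Q). \]
\end{prop}

\begin{proof}
Let $g$ be the metric induced from $\cS_u$. The moment map of $T^3$ on its cone $Y$ is
$\frac12(y,|w|^2)$. Since $r^2=\langle\sum u_i,y\rangle+2|w|^2$, this is the image of $(y,r^2)$ under a
linear map of determinant $1/16$. By~\eqref{eq:radius}, $(y,r^2)$ identifies the orbit space of
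$\{r\leq1\}\subset Y$ with the pyramid $\{h(y)\leq r^2\leq1\}$ minus its apex. In action-angle
coordinates we get
\[ \frac16\Vol(M,g)=\Vol\{r\leq1\}=(2\pi)^3\cdot\frac1{16}\cdot\frac{\Area(Q)}{3}. \]
So $\Vol(M,g)=\pi^3\Area(Q)$, and we apply~\eqref{eq:vol-scale} with $\kappa=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Write $k=2n-3$ with $n\geq3$. For an integer $q\geq n-2$ take the $n$ vectors
\[ (1,0),\quad(0,1),\ (1,1),\ \ldots,\ (n-3,1),\quad(q,1). \]
They are primitive, pairwise independent, and generate $\Z^2$. Propositions~\ref{prop:Einstein}
and~\ref{prop:top} give a quasi-regular toric Sasaki-Einstein metric $g_q$ on $\#k(S^2\times S^3)$.
Its polygon $Q$ lies in the parallelogram $|y_2|+|qy_1+y_2|\leq1$, which has area $2/q$. So
$\Vol(g_q)\rightarrow0$, and along a subsequence the volumes are distinct. As all the metrics satisfy
$\Ric=4g$, those in the subsequence are pairwise non-homothetic. After scaling to unit volume the
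Einstein constant is $4\Vol(g_q)^{2/5}$, which tends to zero.
\end{proof}

M.~Gromov~\cite{Gro81} bounded the Betti numbers of a closed manifold of nonnegative sectional
curvature in terms of its dimension. So, as observed in~\cite{vC06}, for large $k$ these Einstein
manifolds carry no metric of nonnegative sectional curvature.

\section{Examples}\label{sec:examples}

\subsection{The sphere}

For $u_1=(1,0)$ and $u_2=(0,1)$ the group $K$ is trivial and $\cS=S^7$. The cone $Y$ is the quadric
$c_2z_1w_1=c_1z_2w_2$ minus its vertex, so $X=\cps^1\times\cps^1\subset\cps^3$ and $M=S^2\times S^3$.
The polygon $Q$ is a square of area $2$. Proposition~\ref{prop:vol} gives $16\pi^3/27$, which is the
volume of the homogeneous Sasaki-Einstein metric.

\subsection{Circle quotients}

For the vectors $(1,0)$, $(0,1)$, $(q,1)$ with $q\geq1$, the group $K$ is the circle with weights
$(q,1,-1)$, and $\cM$ is one of the orbifolds of Galicki and H.~B.~Lawson~\cite{GL88}. Here
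$M=\#3(S^2\times S^3)$, and $Q$ is the hexagon with vertices
\[ \pm\frac{(1,0)}{q+1},\qquad\pm\frac{(0,1)}{2},\qquad\pm\frac{(-1,q)}{q+1}. \]
Therefore
\[ \Vol(M,g_q)=\frac{8\pi^3}{27}\cdot\frac{2q+1}{(q+1)^2}, \]
which is strictly decreasing in $q$. For $q=1$ the surface $X$ is $\cps^2$ blown up at three points,
and the volume is $2\pi^3/9$.

\end{document}
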